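\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\on}{{\overline n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title{Refined descendant invariants via ribbon trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Blechman--Shustin theorem that the refined descendant count of plane rational tropical curves is independent of the point constraints. Once a cyclic order is chosen at each vertex, a curve contributes a signed monomial, and all changes of the count cancel in pairs under one operation: sliding an edge past a vertex. The argument is the same for all valencies and needs no relation between the multiplicities of different curves.
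\end{abstract}

{\it MSC-2020}: 14N10, 14T15

\section*{Introduction}

Mikhalkin \cite{Mi} reduced the enumeration of curves on toric surfaces to a weighted count of plane tropical curves. Block and G\"ottsche \cite{BG} made the weights depend on a parameter $y$, and Itenberg and Mikhalkin \cite{IM} proved that the refined count is still independent of the point constraints. In genus zero, G\"ottsche and Schroeter \cite{GS} allowed marked trivalent vertices. Blechman and Shustin \cite{BS} allowed marked vertices of any valency, and so refined the tropical descendant invariants of Markwig and Rau \cite{MR}. Their main theorem \cite[Theorem 2.1]{BS} is the invariance of this count.

We know two proofs of that theorem. The original one classifies the walls in the space of constraints, determines which curves lie on which side of each wall, and verifies a relation between their multiplicities. The relation for an unmarked four-valent vertex is taken from \cite{IM}. The relation for a marked vertex is obtained from a case study of dual subdivisions, followed by an induction on the valency. The second proof, by Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU}, identifies the count with a series of logarithmic Gromov--Witten invariants, using the degeneration formula and double ramification integrals.

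{\bf The main result} of this note is a simpler proof of the theorem in its full generality (Theorem \ref{main}, Section \ref{sec-inv}). We expand the multiplicity of a curve over its ribbon structures, that is, over the cyclic orders at its vertices. A ribbon tree with one edge contracted can be restored in exactly two ways. The two carry the same monomial, and their lists of edges differ by a transposition, so by Cramer's rule their contributions cancel. This observation replaces both wall-crossing relations, together with the geometry needed to set them up. No result on tropical curves is quoted in the proof.

Several ingredients are known, and we reprove them for completeness. The orientation in Lemma \ref{l-or} is Mikhalkin's \cite{Mi}, and Lemma \ref{l-det} is a signed form of the determinant formula of \cite{GM,MR}. Lemma \ref{l-theta} and its proof, due to Blomme, appear in \cite[Section 1.2]{KSU}; see also \cite[Section 2.5]{BS}. Signed expansions over ribbon structures were used by Mandel \cite[Remark 3.10]{M} and by Cheung and Mandel \cite{CM} in the study of scattering diagrams. The two planar splittings of a four-valent vertex are familiar from Stasheff's associahedra \cite{St}.

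The closest earlier approach is that of Lanzat and Polyak \cite{LP}, for counts without descendants. They orient cells by ordering the edges and view the count as the degree of the evaluation map on a cycle, which they build from the quantum torus Lie algebra. For the role of the Jacobi identity in related problems, see also \cite{M,MRu}. What we add is the cancellation of individual ribbon trees (Lemma \ref{l-slide}), which treats unmarked vertices and marked vertices of every valency alike.

\section{Marked rational tropical curves in the plane}

We describe the objects of \cite[Section 1]{BS} in terms of trees and matrices. For $\ba,\bb\in\R^2$ we write $\ba\wedge\bb=\det(\ba,\bb)$.

\subsection{Curves and their combinatorial types}

Fix a multiset $\Delta=\{\ba_1,\dots,\ba_N\}\subset\Z^2\setminus\{0\}$ which is {\it balanced} (has zero sum) and {\it nondegenerate} (spans $\R^2$). Fix also a sequence $\on=(n_k)_{k\ge0}$ of nonnegative integers with
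\begin{equation}\label{e-dim}
\sum_{k\ge0}(k+1)n_k=N-1 .
\end{equation}
Put $n=\sum_k n_k$, and let $m_1\le\dots\le m_n$ be the sequence in which $k+2$ occurs $n_k$ times.

A {\it marked curve} $(\Gamma,\bp,h)$ of degree $\Delta$ consists of a finite metric tree $\Gamma$ with $N$ unbounded edges ({\it ends}), a sequence $\bp=(p_1,\dots,p_n)$ of its points, and a continuous map $h:\Gamma\to\R^2$, affine on the edges. We regard every marked point as a vertex, possibly bivalent; unmarked vertices have valency at least $3$. The derivative $\ba_V(E)$ of $h$ along an edge $E$, away from its endpoint $V$, must lie in $\Z^2\setminus\{0\}$. These vectors must sum to zero at each vertex, and those of the ends must form $\Delta$.

A {\it labeling} is a numbering of the ends in which the $j$-th end has vector $\ba_j$. The {\it type} of a labeled curve is its tree $T$, with the marks and labels but without the metric. The type determines $\ba_V(E)$: it is the sum of the $\ba_j$ over the ends reached from $V$ through $E$. The curves of type $T$ form a cell, with coordinates $h(p_1)\in\R^2$ and the lengths $\ell_E>0$ of the finite edges. In these coordinates, $h(\bp)\in\R^{2n}$ is given by a linear map $\Ev_T$:
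\begin{equation}\label{e-ev}
h(p_i)=h(p_1)+\sum_E\ell_E\,\ba_V(E).
\end{equation}
Here $E$ runs over the path from $p_1$ to $p_i$, and $V$ is the endpoint of $E$ nearer to $p_1$. The same rules define $\ba_V(E)$ and $\Ev_T$ for any labeled marked tree, even if some $\ba_V(E)$ vanish. Note that contracting an edge deletes its column from the matrix of $\Ev_T$ and leaves the other columns unchanged.

Call $T$ {\it essential} if each $p_i$ has valency $m_i$ and $\Ev_T$ is an isomorphism. In this case the cell is mapped onto an open cone $C_T\subset\R^{2n}$. In the notation of \cite{BS}, ${\mathcal M}^e_{0,\on}(\R^2,\Delta)$ is the set of isomorphism classes of unlabeled curves that have essential type when labeled, and
$$X^{2n}=\R^{2n}\setminus\bigcup_{T\ \text{essential}}\partial C_T .$$

\subsection{Directed trees}

A {\it directed tree} is a labeled tree with distinct marked vertices $p_i$ of valencies $m_i$, whose edges are oriented so that
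\begin{itemize}
\item the ends point to infinity and the marked vertices are sources;
\item each unmarked vertex has two incoming edges and one outgoing edge.
\end{itemize}
If there are $s$ unmarked vertices, the number of finite edges equals both $2s$ and $n+s-1$. Hence $s=n-1$, and the matrix of $\Ev_T$ is square.

\begin{lemma}\label{l-or}
An essential type $T$ has exactly one orientation that makes it a directed tree.
\end{lemma}

\begin{proof}
Since $\Ev_T$ is onto, the marked points are distinct, and by (\ref{e-dim}) the set $T\setminus\bp$ has $1+\sum_i(m_i-1)=N$ components. Suppose that one of them contains no end. Its closure is a tree with $r\ge2$ leaves, all marked, and without bivalent vertices, so it has at most $2r-3$ edges. The images of these $r$ points then depend on at most $2r-1$ parameters, contrary to surjectivity. Thus each component contains exactly one end.

In a directed tree, the arrows lead from any edge to an end without meeting $\bp$. So the only possibility is to orient each component towards its end. The marked vertices are then sources, and each unmarked vertex has one outgoing and at least two incoming edges. As $T$ has $2n-2$ finite edges, and hence $n-1$ unmarked vertices, there are exactly two.
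\end{proof}

\begin{lemma}\label{l-det}
Let $T$ be a directed tree, and let $E'_V,E''_V$ be the edges entering an unmarked vertex $V$. Order the columns of $\Ev_T$ by taking first the two columns of $h(p_1)$ and then the pairs $(E'_V,E''_V)$, one after another. Then
\begin{equation}\label{e-det}
\det\Ev_T=(-1)^{n-1}\prod_{V\notin\bp}\ba_V(E'_V)\wedge\ba_V(E''_V).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, for all valencies at once. If $n=1$, then $\Ev_T$ is the identity. Otherwise, going against the arrows, we find a vertex $V$ whose edges $E'=E'_V$ and $E''=E''_V$ both start at marked vertices, say $p_i$ and $p_j$. Interchanging $E'$ and $E''$ changes the sign of both sides, so we may assume that $j\ne1$. Subtract the two rows of $p_i$ from those of $p_j$. Since
$$h(p_j)-h(p_i)=-\ell_{E'}\ba_V(E')+\ell_{E''}\ba_V(E''),$$
the new rows vanish outside one $2\times2$ block, of determinant $-\ba_V(E')\wedge\ba_V(E'')$. The complementary block is the matrix of the directed tree obtained by contracting $E'\cup E''$ to a single marked vertex $p_i$. No further sign arises, because rows and columns are moved in pairs.
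\end{proof}

Call an unmarked vertex {\it flat} if its factor in (\ref{e-det}) vanishes. By the two lemmas, the essential types are precisely the directed trees without flat vertices.

\section{The refined descendant count}

\subsection{Refined multiplicities}

Put $z=y^{1/2}$ and $[\alpha]^\pm_y=(z^\alpha\pm z^{-\alpha})/(z\pm z^{-1})$. For a balanced sequence $A=(\bb_1,\dots,\bb_m)$, Blechman and Shustin set $\theta_y(A)=1$ if $m=2$, $\theta_y(A)=[\,|\bb_1\wedge\bb_2|\,]^+_y$ if $m=3$, and
\begin{equation}\label{e-rec}
\theta_y(A)=\sum_{i<j}\theta_y(A_{ij})\,\theta_y(\bb_i,\bb_j,-\bb_i-\bb_j)\qquad\text{if }m\ge4 .
\end{equation}
Here $A_{ij}$ is $A$ with the two terms $\bb_i,\bb_j$ replaced by their sum. The multiplicity of an essential type is
$$RM_y(T)=\prod_{V\in\bp}\theta_y\big((\ba_V(E))_{E\ni V}\big)\cdot
\prod_{V\notin\bp}\big[\,|\ba_V(E'_V)\wedge\ba_V(E''_V)|\,\big]^-_y .$$
An unlabeled curve has multiplicity $RM_y(\Gamma,\bp,h)=RM_y(T)/|\Aut(\Gamma,\bp,h)|$, where $T$ is the type of any of its labelings.

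\subsection{The invariance theorem}\label{sec-inv}

\begin{theorem}[Blechman--Shustin]\label{main}
For any nondegenerate balanced multiset $\Delta\subset\Z^2\setminus\{0\}$ and any $\on$ satisfying (\ref{e-dim}), the function
$$RD_y(\Delta,\on,\bx)=\sum_{\substack{(\Gamma,\bp,h)\in{\mathcal M}^e_{0,\on}(\R^2,\Delta)\\ h(\bp)=\bx}}RM_y(\Gamma,\bp,h)$$
is constant on $X^{2n}$.
\end{theorem}

The proof occupies Sections \ref{sec-rib} and \ref{sec-slide}.

\subsection{Proof of the invariance: Ribbon trees}\label{sec-rib}

Let $G$ be the group of permutations of $1,\dots,N$ that preserve the sequence $(\ba_j)$. A curve has $|G|$ labelings, and its automorphisms permute them freely. Therefore
\begin{equation}\label{e-count}
RD_y(\Delta,\on,\bx)=\frac1{|G|}\sum_{T\ \text{essential}}RM_y(T)\,\chi_T(\bx),
\end{equation}
where $\chi_T$ is the indicator function of $C_T$. We now expand $RM_y(T)$ into monomials.

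For a sequence $A=(\bb_1,\dots,\bb_m)$, put $\Lambda(A)=\sum_{i<j}\bb_i\wedge\bb_j$. If two sequences $A,B$ have opposite sums, then $\Lambda(A,B)=\Lambda(A)+\Lambda(B)$, because the mixed terms add up to the wedge product of these sums. It follows that $\Lambda$ of a balanced sequence depends only on its cyclic order, and that
\begin{equation}\label{e-glue}
\Lambda(A,\bb)+\Lambda(-\bb,B)=\Lambda(A,B)\qquad\text{if $(A,\bb)$ and $(-\bb,B)$ are balanced.}
\end{equation}
This is the additivity of signed area for two polygons glued along a side.

\begin{lemma}\label{l-theta}
For a balanced sequence $A$ of length $m$ we have $\theta_y(A)=c_m\sum_\omega z^{\Lambda(\omega)}$, where $\omega$ runs over the $(m-1)!$ cyclic orders of $A$, and
$$c_2=1,\qquad c_m=\frac{m!}{6\,(z+z^{-1})^{m-2}}\quad(m\ge3).$$
\end{lemma}

\begin{proof}
For $m\le3$ this is the definition. Let $m\ge4$. Gluing a cyclic order of $A_{ij}$ to one of $(\bb_i,\bb_j,-\bb_i-\bb_j)$ produces, once each, the cyclic orders of $A$ in which the $i$-th and $j$-th terms are adjacent. The exponents add by (\ref{e-glue}). Every cyclic order has $m$ adjacent pairs, so (\ref{e-rec}) gives the claim by induction, with $c_m=m\,c_{m-1}c_3$.
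\end{proof}

A {\it ribbon tree} $R$ over a directed tree $T$ is a choice of a cyclic order of the edges at each vertex of $T$. Flat vertices are allowed. Let $\Lambda_V$ be the value of $\Lambda$ on the vectors $\ba_V(E)$ taken in this order, and put $\Lambda(R)=\sum_V\Lambda_V$, the sum over all vertices.

At an unmarked vertex, name the incoming edges so that the cyclic order is $(E'_V,E''_V,\text{outgoing edge})$. Then $\Lambda_V=\ba_V(E'_V)\wedge\ba_V(E''_V)$. Writing the pairs $(E'_V,E''_V)$ one after another, we get the {\it list} of finite edges of $R$, defined up to an even permutation. Let $D(R)$ be the determinant of $\Ev_T$ with the columns ordered by this list. By Lemma \ref{l-det}, $D(R)=(-1)^{n-1}\prod_{V\notin\bp}\Lambda_V$.

The factor of an unmarked vertex in $RM_y(T)$ is the sum of $\sign(\Lambda_V)\,z^{\Lambda_V}/(z-z^{-1})$ over its two cyclic orders. The factor of a marked vertex is given by Lemma \ref{l-theta}. Multiplying, we obtain for every essential $T$
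\begin{equation}\label{e-exp}
RM_y(T)=c\sum_{R\ \text{over}\ T}\sign D(R)\;z^{\Lambda(R)},
\end{equation}
where $c=(z^{-1}-z)^{1-n}\prod_ic_{m_i}$ does not depend on $T$.

\subsection{Proof of the invariance: Sliding an edge past a vertex}\label{sec-slide}

For a finite edge $E$ of a ribbon tree $R$, let $R/E$ be the result of contracting $E$. It keeps the labels, marks, arrows and cyclic orders; the orders $(A,E)$ and $(E,B)$ at the endpoints of $E$ merge into $(A,B)$.

\begin{lemma}\label{l-slide}
For each pair $(R,E)$ there is exactly one other pair $(R^*,E^*)$ with $R^*/E^*=R/E$. If $E^*$ is identified with $E$, the lists of $R$ and $R^*$ differ by an odd permutation.
\end{lemma}

\begin{proof}
Let $U$ be the vertex to which $E$ is contracted. The head of $E$ is unmarked. If its tail is marked, then $U$ is marked and has exactly one incoming edge; call this edge $F$. If its tail is unmarked, then $U$ is unmarked, with one outgoing and three incoming edges; call the middle incoming edge $F$. In both cases $U$ is the only vertex of $R/E$ that breaks the rules for a directed tree, so $U$ and $F$ are determined by $R/E$. Let $F_-$ and $F_+$ precede and follow $F$ in the cyclic order at $U$. They are distinct, since $U$ has valency at least $3$.

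To undo the contraction, one moves two adjacent edges from $U$ to a new unmarked vertex, joined to $U$ by $E$. If $U$ is marked, one of them must be $F$, since $U$ has to become a source. If $U$ is unmarked, it splits into two trivalent vertices, and we regard the one that receives $F$ as new. Thus the edges moved are either $F_-,F$ or $F,F_+$ (see Figure \ref{fig}). Each choice forces the arrow on $E$ and gives a ribbon tree. The two results are different, since $E$ separates the ends differently.

The pairs of incoming edges at the unmarked endpoints of $E$ are as follows:
$$\begin{array}{l|c|c}
 & F_-,F\ \text{moved} & F,F_+\ \text{moved}\\ \hline
U\ \text{marked} & (F,E) & (E,F)\\
U\ \text{unmarked} & (F_-,F),\ (E,F_+) & (F_-,E),\ (F,F_+)
\end{array}$$
All other pairs agree. So the lists differ by the transposition of $E$ and $F$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9]
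\foreach \x/\s in {0/-1,5.5/0,11/1}{
\begin{scope}[xshift=\x cm]
\draw[<->] (-1.8,0) node[above]{$F_-$} -- (1.8,0) node[above]{$F_+$};
\draw[->] (0,0)--(-0.3,0.9);
\draw[->] (0,0)--(0.3,0.9);
\fill (0,0) circle (2.5pt);
\draw[->] (\s,-0.9) node[right]{$F$} -- (\s,0);
\draw (-1.8,-2.6) node[above]{$F_-$} -- (1.8,-2.6) node[above]{$F_+$};
\draw[->] (-1.8,-2.6)--(-1.3,-2.6);
\draw[->] (1.8,-2.6)--(1.3,-2.6);
\draw[->] (0,-2.6)--(0,-1.7);
\draw[->] (\s,-3.5) node[right]{$F$} -- (\s,-2.6);
\end{scope}}
\foreach \y in {0,-2.6}{
\node[below] at (-0.5,\y) {$E$};
\node[below] at (11.5,\y) {$E$};
\node at (2.75,\y) {$\Longrightarrow$};
\node at (8.25,\y) {$\Longleftarrow$};}
\end{tikzpicture}
\caption{Lemma \ref{l-slide} for $U$ marked (top) and unmarked (bottom)}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bx,\bx'\in X^{2n}$. For an essential $T$, regard the lengths $\ell_E$ as linear functions on $\R^{2n}$ by means of $\Ev_T^{-1}$. The function (\ref{e-count}) is locally constant on the open set $X^{2n}$, and a generic segment misses any given finite set of subspaces of codimension two. So we may assume that, for each essential $T$, no $\ell_E$ vanishes at $\bx$ or $\bx'$, and no two of them vanish at the same point of the segment $I=[\bx,\bx']$.

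Let $R$ be a ribbon tree over any directed tree $T$, and let $E$ be a finite edge. Denote by $H(T,E)$ the image under $\Ev_T$ of the set where $\ell_E=0$ and all other lengths are positive. Denote by $D(R,E)$ the determinant $D(R)$ with the column of $E$ replaced by $\bv=\bx'-\bx$. With the convention $\sign0=0$, put
$$\eps(R,E)=\begin{cases}\sign D(R,E)&\text{if $I$ meets $H(T,E)$},\\ 0&\text{otherwise},\end{cases}
\qquad S=\sum_{(R,E)}\eps(R,E)\,z^{\Lambda(R)} .$$
We compute $S$ in two ways.

\smallskip
{\it (1) Grouping the terms by $R/E$.} Consider two pairs matched by Lemma \ref{l-slide}. By (\ref{e-glue}), $\Lambda(R)=\Lambda(R^*)$. All columns of their matrices other than that of $E$ are determined by $R/E$. Hence the two sets $H$ coincide, and the lemma gives $D(R^*,E^*)=-D(R,E)$. The two terms cancel, and so $S=0$.

\smallskip
{\it (2) Grouping the terms by $T$.} If $T$ is not essential, fix a flat vertex $V$ of $T$. Reversing the cyclic order at $V$ preserves $\Lambda(R)$, since $\Lambda_V=0$, and interchanges two columns of each $D(R,E)$. So the terms over $T$ sum to zero.

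Let $T$ be essential. Along $I$, the function $\chi_T$ jumps exactly where $I$ meets one of the facets $H(T,E)$ of $C_T$. This happens at most once for each $E$, and the jump is $\sign\ell_E(\bv)$. By Cramer's rule, $\ell_E(\bv)=D(R,E)/D(R)$ for every $R$ over $T$. Therefore
$$\sum_E\eps(R,E)=\sign D(R)\cdot\big(\chi_T(\bx')-\chi_T(\bx)\big).$$
Multiply by $c\,z^{\Lambda(R)}$ and sum over $R$ and $T$. By (\ref{e-exp}) and (\ref{e-count}),
\[|G|\,\big(RD_y(\Delta,\on,\bx')-RD_y(\Delta,\on,\bx)\big)=c\,S=0 .\qedhere\]
\end{proof}

\begin{remark}\label{r-omega}
Contracting all finite edges of $R$ gives a cyclic order $\omega(R)$ of the ends, and $\Lambda(R)=\Lambda(\omega(R))$ by (\ref{e-glue}). Thus the exponent of $y$ is the signed area of the closed polygon whose sides are the vectors of $\Delta$ in this order. Sliding an edge does not change the polygon.
\end{remark}

\begin{remark}
By Lemma \ref{l-theta}, the factor of a marked vertex at $y=1$ depends only on its valency. Hence $RD_1$ is a constant multiple of the count with weights $\prod_{V\notin\bp}|\Lambda_V|/|\Aut(\Gamma,\bp,h)|$, which is the tropical descendant invariant by \cite[Theorem 8.4]{MR}. This recovers the specialization found in \cite{BS}.
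\end{remark}

\section{Example}

Let the vectors of $\Delta$ be pairwise non-parallel, and let $n=2$, $m_1=2$, $m_2=N-1$. A directed tree has one unmarked vertex $V$. It is determined by the end $i$ issuing from $p_1$ and the end $j$ issuing from $V$. Its cone $C_T$ is given by the condition that $h(p_1)-h(p_2)$ lies in the open angle spanned by $\ba_i$ and $\ba_i+\ba_j$.

For each cyclic order $\omega=(\bb_1,\dots,\bb_N)$ of $\Delta$ there are $2N$ ribbon trees with $\omega(R)=\omega$. Their angles are spanned by consecutive terms of the cyclic sequence
$$\bb_1,\quad\bb_1+\bb_2,\quad\bb_2,\quad\bb_2+\bb_3,\quad\dots,\quad\bb_N,\quad\bb_N+\bb_1 .$$
Lemma \ref{l-slide} leads from each angle to the next one, and $\sign\Lambda_V$ is the direction in which the angle is traversed. So the signed number of these angles containing a generic vector is the rotation number $\rot(\omega)$ of the polygon with sides $\bb_1,\dots,\bb_N$. Formula (\ref{e-exp}) and Remark \ref{r-omega} now give
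$$RD_y(\Delta,\on,\bx)=\frac{c_{N-1}}{z-z^{-1}}\sum_\omega\rot(\omega)\,z^{\Lambda(\omega)} .$$
For $N=3$ this is the Block--G\"ottsche weight $[\,|\ba_1\wedge\ba_2|\,]^-_y$.

\end{document}
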